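# Randomized Benchmarking with Matrix Pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized benchmarking (RB) is valued for its insensitivity to errors in state preparation and measurement (SPAM). For high-spin systems, existing protocols pay for this insensitivity with a variance that grows with the dimension of the representation being probed. We show that this multiplicative cost is avoidable. Our protocol, pencil RB, uses the same physical operations as synthetic RB, but it reads the decays from the generalized eigenvalues of two measured matrices. For a class of groups that includes SU(2), its asymptotic variance can be bounded independently of dimension. For a spin of dimension $d$ with arbitrary gate-independent noise and unknown, well-conditioned SPAM errors, we prove that $O(\epsilon^{-2}+d\log^7 d)$ shots determine any chosen decay to accuracy $\epsilon$. The first term is optimal. By contrast, every SPAM-robust protocol that is linear in the data has variance $\Omega(\sqrt d)$ in the highest irrep.

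## I. Introduction

Whether a quantum processor can run fault-tolerantly depends on the error rates of its gates. These rates must be measured using SPAM operations that are themselves faulty. RB [1, 2] separates the two kinds of error by observing how a signal decays with the length of a random gate sequence.

When the gate group acts reducibly on traceless operators, each irreducible representation (irrep) decays at its own rate. Character RB [3, 4] and filtered RB [5, 6] isolate these rates by weighting the measurement outcomes. Fan, Murray, Ladd, Young, and Blume-Kohout [7] weighted the input states as well, and applied the resulting "synthetic RB" to SU(2) rotations of a large spin.

Their two best protocols present a tradeoff. Synthetic-SPAM RB (SSRB) has zero variance at zero noise, but SPAM errors bias it. Synthetic-SPAM rank-1 RB (SSR1RB) is SPAM-robust and improves on character RB by one to two orders of magnitude, but its variance still grows with the irrep dimension. Weighted estimators have also been developed for groups with multiplicity [8], qudit Clifford groups [9], bosonic modes [10, 11], and shallow circuits [12]. To our knowledge, SSR1RB remains the most efficient SPAM-robust protocol reported for SU(2).

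We remove the tradeoff with an estimator that is nonlinear in the data, and we prove three results.

1. Pencil RB is SPAM-robust, yet its asymptotic variance can be brought arbitrarily close to that of SSRB when SPAM is ideal. With suitably allocated inputs, this variance is bounded independently of dimension (Theorem 1).
2. For SU(2), the dimension enters the finite-sample cost only additively, at any noise strength (Theorem 2).
3. The leading term of this cost is optimal. No choice of frame or filter gives a linear SPAM-robust protocol a dimension-independent variance (Theorem 3).

The closest precursor is the appendix "Improving SSRB?" of Ref. [7]. It suggests diagonalizing the matrix of survival probabilities and leaves open whether this can be made SPAM-robust. Canceling SPAM with a reference matrix goes back to linear-inversion gate set tomography [13], and pencil and system-identification methods have been applied to quantum decay data in Refs. [14–16]. Pairing two spectra as real and imaginary parts is a device from array processing [17].

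Our finite-sample proof adapts three further ideas: complex noise that cancels bias [18], Neumann expansions for asymmetrically perturbed matrices [19], and recursive leverage-score sampling [20]. The new contributions are the protocol that combines these ingredients and the bounds on its cost.

We review linear protocols (Section II), introduce pencil RB for general groups (Section III), and specialize to rotations (Section IV). We then state the sample complexity bounds (Section V). All proofs appear in the appendices.

## II. Background

### A. Randomized Benchmarking

Let $G$ be a compact group of unitaries on $\mathbb C^d$, with $d\ge2$. Write $\mathcal G:\rho\mapsto g\rho g^\dagger$ for its superoperator representation. We assume that $\mathcal G$ is a sum of inequivalent irreps $\phi_\lambda$, with projectors $\Pi_\lambda$.

As in Ref. [7], every gate is followed by the same unknown channel $\mathcal E$. Its twirl is $\Lambda=\sum_\lambda f_\lambda\Pi_\lambda$.

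A *shot* with setting $(\ell,m,g)$ prepares a state $\rho_\ell$, applies a fresh, uniformly random sequence of $m+1$ gates with product $g$, and measures a POVM $\{E_{\ell'}\}$. Outcome $\ell'$ has probability

$$\langle\!\langle E_{\ell'}|\mathcal E\Lambda^m\mathcal G|\rho_\ell\rangle\!\rangle. \tag{1}$$

The $d$ states and $d$ effects are unknown versions of the basis projectors $|\ell\rangle\langle\ell|$. All costs below are counted in physical shots.

We fix $m\geq1$ and estimate the decay $t_\lambda\equiv f_\lambda^m$. If $m$ is chosen so that $t_\lambda\in[1/4,3/4]$, then an additive error $\epsilon$ in $t_\lambda$ gives a relative error $O(\epsilon)$ in the decay rate, as in Ref. [21].

### B. Linear Protocols

A *linear protocol* draws $(\ell,g)$ from a fixed distribution and averages a fixed real filter $w(\ell,\ell',g)$. It is *SPAM-robust* for irrep $\lambda$ if, for all noise and SPAM, its mean is $A_\lambda f_\lambda^m$ with $A_\lambda$ independent of $m$. Its cost is the normalized variance $\operatorname{Var}(w)/A_\lambda^2$.

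For SU(2), this class contains character RB, uniform filtered RB, and the rank-1 and finite-frame protocols of Ref. [7], with or without synthetic SPAM.

## III. Pencil Randomized Benchmarking

We make two assumptions about the group.

- Each $\Pi_\lambda$ preserves Hermiticity. The characters $\chi_\lambda$ and the parameters $f_\lambda\in[-1,1]$ are then real.
- A closed subgroup $H\subset G$ acts diagonally on the basis $\{|\ell\rangle\}$, with $d$ distinct characters.

Both assumptions hold for a spin, where $H$ consists of $z$-rotations. They also hold for passive linear optics at fixed particle number and for the multiqubit Clifford group.

### A. Confusion Matrices

In every shot, we replace the ending gate $g$ by $h'gh$, where $h$ and $h'$ are independent and uniform in $H$. This adds no gates. The average of $\mathcal G$ over $H$ deletes all off-diagonal matrix elements, and it commutes with each $\Pi_\lambda$.

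Hence $\Pi_\lambda$ restricts to a real orthogonal projector $Q_\lambda$ on the $d$-dimensional space of diagonal operators. We call $\lambda$ *visible* if $n_\lambda\equiv\operatorname{tr}Q_\lambda$ is positive.

The probabilities (1) now form a $d\times d$ matrix $P_{m,g}$, with entries $P_{m,g}(\ell'|\ell)$, that factorizes as

$$P_{m,g}=R\Big(\sum_\lambda f_\lambda^mQ_\lambda\Big)K(g)\,S, \tag{2}$$

where

$$R_{\ell'a}=\operatorname{tr}[E_{\ell'}\mathcal E(|a\rangle\langle a|)],\qquad K(g)_{a'a}=|\langle a'|g|a\rangle|^2,\qquad S_{a\ell}=\langle a|\rho_\ell|a\rangle .$$

All SPAM errors, including coherent ones, are thus absorbed into two stochastic matrices. So is the one untwirled gate error.

We call the SPAM **$\kappa$-regular** if the operator norms $\|R^{-1}\|$ and $\|S^{-1}\|$, and all row sums of $R$ and $S$, are at most $\kappa$. Arbitrary permutations are 1-regular. Any doubly stochastic error occurring with probability $p<1/2$ is $(1-2p)^{-1}$-regular.

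The middle factors in (2) are doubly stochastic, so regularity implies

$$\|R\|,\|S\|\le\sqrt\kappa,\qquad \sum_\ell P_{m,g}(\ell'|\ell)\le\kappa^2. \tag{3}$$

By *ideal SPAM* we mean $R=S=\mathbb 1$. This describes perfect preparation and readout in the limit of weak noise per gate at fixed $t_\lambda$.

### B. Labels

Write $P_m$ for $P_{m,g}$ with $g$ the identity. Then $P_0=RS$, and the roots of $\det(P_m-zP_0)$ are exactly the visible decays $t_\lambda$.

These roots are not yet useful. They do not indicate which irrep they belong to, and they may be nearly degenerate, which makes them sensitive to shot noise.

We solve both problems with a *label*: a real signed measure $\mu$ on $G$, of total variation 1, such that

$$\int K(g)\,d\mu(g)=\sum_\lambda\gamma_\lambda Q_\lambda$$

for known real numbers $\gamma_\lambda$. Any values can be realized up to scale by taking $d\mu\propto\sum_\lambda\gamma_\lambda(\dim\phi_\lambda)\chi_\lambda\,dg$. Setting $\Gamma=\int P_{0,g}\,d\mu(g)$, we obtain the pencil

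$$P_m+i\Gamma-zP_0=R\Big[\sum_\lambda(t_\lambda+i\gamma_\lambda-z)Q_\lambda\Big]S. \tag{4}$$

For any invertible $R$ and $S$, its roots are $t_\lambda+i\gamma_\lambda$, with multiplicities $n_\lambda$. The imaginary part identifies the irrep, and the real part is its decay. Distinct labels keep the roots apart regardless of the gate noise.

### C. The Protocol and Its Variance

Choose positive fractions with $\alpha_1+\alpha_0+\alpha_\Gamma=1$ and a positive probability distribution $\pi$ on inputs.

1. Divide $N$ shots among $P_m$, $P_0$, and $\Gamma$ in the fractions $\alpha_1$, $\alpha_0$, and $\alpha_\Gamma$. Within each experiment, give input $\ell$ a fraction $\pi_\ell$ of the shots.
2. Form the empirical frequency matrices $\hat P_m$, $\hat P_0$, and $\hat\Gamma$. For $\hat\Gamma$, draw $g$ from $|\mu|$ and count the outcome with the sign of $\mu$.
3. Find the $n_\lambda$ roots of $\det(\hat P_m+i\hat\Gamma-z\hat P_0)$ whose imaginary parts are closest to $\gamma_\lambda$. Return their mean real part $\hat t_\lambda$.

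**Theorem 1.** *Let $R$ and $S$ be invertible. Let $\lambda$ be visible, with a label different from those of the other visible irreps. Define*

$$Z=\frac{S^{-1}Q_\lambda R^{-1}}{n_\lambda},\qquad v(P)=\sum_\ell\frac1{\pi_\ell}\Big[\sum_{\ell'}Z_{\ell\ell'}^2P(\ell'|\ell)-(ZP)_{\ell\ell}^2\Big].$$

*As $N\to\infty$, $\sqrt N(\hat t_\lambda-t_\lambda)$ converges in distribution to a centered Gaussian with variance*

$$\sigma^2=\frac{v(P_m)}{\alpha_1}+t_\lambda^2\,\frac{v(P_0)}{\alpha_0}. \tag{5}$$

*The infimum of $\sigma^2$ over allocations is at most $4\kappa^6$ for $\kappa$-regular SPAM, and at most $1-t_\lambda^2$ for ideal SPAM.*

The label does not appear in (5). To first order, its shot noise moves the roots only in the imaginary direction, so a small fraction of the shots suffices for it at large $N$. A linear protocol instead incurs the variance of its synthetic gate in every shot.

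For ideal SPAM, the bound is approached with $\alpha_1\to1$ and $\pi_\ell=(Q_\lambda)_{\ell\ell}/n_\lambda$, an importance sampling rule like that of Ref. [22]. An allocation designed for the wrong SPAM changes the variance, but the estimator still converges to $t_\lambda$.

## IV. Rotationally Invariant Pencil RB

### A. SU(2) Operations

For a spin $j$, we have $d=2j+1$, and the irreps are $k=0,\ldots,2j$. The diagonal spherical tensors $T^{(k)}_0=\sum_\ell M_{k\ell}|\ell\rangle\langle\ell|$ define a real orthogonal matrix $M$ [7]. Every irrep is visible, with $(Q_k)_{\ell\ell'}=M_{k\ell}M_{k\ell'}$.

Let $\beta$ be the middle Euler angle of $g$, and let $L_k(\beta)$ be the Legendre polynomial of degree $k$ evaluated at $\cos\beta$. Then

$$K(g)=\sum_kL_k(\beta)Q_k .$$

Every normalized signed measure on $\beta$ is therefore a label. In particular, a single rotation angle gives distinct labels to all irreps, with finitely many exceptional angles.

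With uniform $\pi$, one data set yields all the decays, from which the rotationally invariant error rates of Ref. [7] follow. For ideal SPAM, $\hat t_k$ agrees to first order with the SSRB estimator $(M\hat P_mM^T)_{kk}$. Appendix A shows that, for $k\geq1$,

$$\alpha_1\sigma^2\le(1-t_k^2)\,\nu_k,\qquad \nu_k\equiv d\sum_\ell M_{k\ell}^4=O(\sqrt k), \tag{6}$$

uniformly in $j$.

### B. Large Spins

Theorem 1 does not say how large $N$ must be. Each matrix has $d^2$ entries, and the roots are nonlinear functions of them. Three refinements make the $N^{-1/2}$ error set in when $N$ is only slightly larger than $d$.

**A sharp label.** For the target irrep $k$, let $\mu$ be the normalization of the following measure on $[0,\pi]$, where $\delta_0$ is a unit mass at $\beta=0$:

$$d\mu_0=\delta_0-\frac1\pi\Big[1+2\sum_{q=1}^k(\cos q\beta-\sin q\beta)\Big]d\beta. \tag{7}$$

This gives $\gamma_k=0$, while $\gamma_n$ rises at least as fast as $\sqrt{|n-k|/d}$, up to a factor of order $\log d$. The target is then the only real root.

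**Complex shot weights.** A *weighted run* of size $N$ takes a Poisson-distributed number of shots with mean $N$. Each shot draws its input from $\pi$, selects one of the three experiments uniformly, and independently draws

$$W=2e^{i\vartheta},\qquad\text{where }\vartheta\text{ has density }\frac{1+\cos\vartheta}{2\pi}.$$

It adds $3W/(N\pi_\ell)$ to entry $(\ell',\ell)$ of the corresponding empirical matrix, with the sign of $\mu$ in the case of $\hat\Gamma$. The weights satisfy

$$\mathbb EW=1,\qquad \mathbb EW^p=0\quad(p\ge2). \tag{8}$$

As a result, every positive order of perturbation theory in the shot noise has mean zero.

**Learned inputs.** A preliminary stage learns a suitable $\pi$ from length-zero sequences. Its cost does not depend on the desired accuracy.

The estimate is the real part of the root nearest to the interval $[-1,1]$.

## V. Sample Complexity

### A. Upper Bound

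**Theorem 2.** *Let $G=\mathrm{SU}(2)$. Given $j$, $k$, $m$, $\kappa$, and $\epsilon,\delta\in(0,1/2)$, there is a pencil RB protocol that uses at most*

$$C_\kappa\big(\epsilon^{-2}+d\log^7d\big)\log(1/\delta) \tag{9}$$

*shots, with sequence lengths $0$ and $m$ only. For every gate-independent noise channel and all $\kappa$-regular SPAM, it returns $f_k^m$ to within $\epsilon$ with probability at least $1-\delta$. The constant $C_\kappa$ depends only on $\kappa$, and it does so polynomially.*

The protocol needs no knowledge of the SPAM beyond $\kappa$. It requires neither weak noise nor a gap between decay rates.

### B. Lower Bounds

**Theorem 3.** *Let $G=\mathrm{SU}(2)$ and $k\ge1$. Consider depolarizing gate noise with perfect preparation and measurement of $J_z$ eigenstates.*

*(a) Let $\epsilon\le1/12$. Any protocol, even an adaptive one, that estimates $t_k$ to within $\epsilon$ with probability $1-\delta$ for all such noise needs at least $\log(1/4\delta)/(98\epsilon^2)$ shots.*

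*(b) If $f_k>0$, every SPAM-robust linear protocol has normalized variance at least*

$$\frac{(1-t_k)\,k}{3d\max_\ell M_{k\ell}^2}. \tag{10}$$

*For $k=2j$, this is at least $(1-t_k)\sqrt{2j}/8$.*

The instances used in part (a) are 2-regular. For fixed $\kappa\ge2$ and $\delta\le1/8$, the optimal sample complexity is therefore $\Theta(\epsilon^{-2}\log(1/\delta))$ whenever $\epsilon\le1/12$ and $\epsilon^{-2}\ge d\log^7d$.

Part (b) bears on the frame optimization problem posed in Ref. [7]. No optimization of frames, filters, or input allocations can remove the growth with $j$.

### C. Examples

Let $v_k^0$ be the zero-noise SSR1RB variance per physical shot. It is $d$ times the variance tabulated in Ref. [7], because each synthetic shot uses $d$ inputs.

For depolarizing noise with decay $t$, ideal SPAM, and uniform inputs, Appendix A gives

$$\begin{aligned}
\sigma^2_{\rm SSR1RB}&=t\,v_k^0+(1-t)(2k+1)+t(1-t)\nu_k,\\
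\sigma^2_{\rm pencil}&=(1-t)+t(1-t)\nu_k .
\end{aligned} \tag{11}$$

The second line takes $\alpha_1\to1$ after $N\to\infty$. The first charges SSR1RB nothing for learning its amplitude. Table I evaluates these formulas for $j=7/2$.

| $k$ | $\nu_k$ | Character RB, $t=1$ | SSR1RB, $t=1$ | Pencil, $t=1$ | SSR1RB, $t=\frac12$ | Pencil, $t=\frac12$ |
|---|---|---|---|---|---|---|
| 1 | 1.762 | 28.7 | 2.15 | 0 | 3.02 | 0.94 |
| 2 | 1.762 | 91.8 | 4.33 | 0 | 5.10 | 0.94 |
| 3 | 1.264 | 308 | 6.19 | 0 | 6.91 | 0.82 |
| 4 | 1.586 | 268 | 8.19 | 0 | 8.99 | 0.90 |
| 5 | 1.397 | 515 | 10.32 | 0 | 11.01 | 0.85 |
| 6 | 1.793 | 405 | 12.98 | 0 | 13.44 | 0.95 |
| 7 | 2.306 | 382 | 16.95 | 0 | 16.55 | 1.08 |

*Table I. Asymptotic variance per physical shot for $j=7/2$. The zero-noise entries for character RB and SSR1RB are derived from Table I of Ref. [7].*

For the highest irrep at $t=1/2$, pencil RB has 15 times lower variance than SSR1RB. The allocation $\pi_\ell=M_{k\ell}^2$ lowers the pencil variance to $0.75$, a factor of 22. At this value of $t$, the gain with tailored inputs is at least $2(2k+1)/3$ for any spin.

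## VI. Discussion

For rotationally invariant systems, SPAM-robustness need not multiply the cost of RB by a function of the dimension. Using a synthetic gate to label the decays, rather than to filter them, reduces the overhead to an additive term that is nearly linear in $d$.

Equation (4) also answers the two questions that Ref. [7] raised about diagonalizing SSRB data. Unequal preparation and measurement errors become a single similarity transformation after division by $P_0$. The untwirled gate error is absorbed exactly into $R$.

These results have several limits:

- We assume gate-independent Markovian noise, no leakage, and a fresh circuit for each shot.
- Pencil RB needs invertible confusion matrices, whereas a linear protocol needs only a nonzero amplitude in the target irrep.
- The constants in Theorem 2 are large. That theorem establishes the scaling, and Table I is asymptotic. Neither determines the best protocol for a small spin and a small shot budget.
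- The dimension-independent bounds tailor the inputs to one irrep. For all irreps at once, we have proved only the asymptotic bound (6).

We do not know whether the additive term in (9) is optimal. It would also be interesting to treat groups with multiplicity, where the pencil might separate decays without the enlarged gate set of Ref. [8].

## Appendix A: Asymptotic Variance

### 1. Proof of Theorem 1

By (4), the exact roots are the eigenvalues of

$$\mathsf C=P_0^{-1}(P_m+i\Gamma)=S^{-1}\Big[\sum_\lambda(t_\lambda+i\gamma_\lambda)Q_\lambda\Big]S.$$

Take a small circle around $t_\lambda+i\gamma_\lambda$. With probability tending to 1, it encloses exactly the roots selected by the protocol. The sum of the enclosed eigenvalues is

$$\frac1{2\pi i}\oint z\operatorname{tr}(z-\mathsf C)^{-1}dz.$$

This is analytic in $\mathsf C$, with differential $\operatorname{tr}(S^{-1}Q_\lambda S\,\delta\mathsf C)$. Substituting $\delta\mathsf C=P_0^{-1}(\delta P_m+i\,\delta\Gamma-\delta P_0\,\mathsf C)$ shows that the mean of the selected roots shifts at first order by

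$$\operatorname{tr}[Z(\delta P_m-t_\lambda\,\delta P_0)]+i\operatorname{tr}[Z(\delta\Gamma-\gamma_\lambda\,\delta P_0)].$$

Both traces are real, so only the first affects $\hat t_\lambda$. The columns of $\hat P_m$ and $\hat P_0$ are independent multinomial frequencies. The central limit theorem and the delta method give (5).

Let $x_\ell$ be the squared norm of row $\ell$ of $S^{-1}Q_\lambda$, and let $y_{\ell'}$ be the squared norm of column $\ell'$ of $Q_\lambda R^{-1}$. Then $Z_{\ell\ell'}^2\le x_\ell y_{\ell'}/n_\lambda^2$. Each of the sums $\sum_\ell x_\ell$ and $\sum_{\ell'} y_{\ell'}$ is at most $\kappa^2n_\lambda$.

Take $\pi_\ell\propto x_\ell$, as a limit if some $x_\ell$ vanish. By (3), for $P=P_m$ or $P_0$,

$$\sum_{\ell,\ell'}\frac{Z_{\ell\ell'}^2P(\ell'|\ell)}{\pi_\ell}\le\frac{\kappa^2}{n_\lambda}\sum_{\ell'}y_{\ell'}\sum_\ell P(\ell'|\ell)\le\kappa^6. \tag{A1}$$

Letting $\alpha_1,\alpha_0\to1/2$ proves the first bound. A pilot run can find this allocation up to factors depending on $\kappa$, since the spectral projector $S^{-1}Q_\lambda S$ has squared row norms in $[x_\ell/\kappa^2,\kappa x_\ell]$.

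For ideal SPAM, $v(P_0)=0$ and $(ZP_m)_{\ell\ell}=t_\lambda\pi_\ell$. Equation (A1) with $\kappa=1$ gives $v(P_m)\le1-t_\lambda^2$. Letting $\alpha_1\to1$ proves the second bound. ∎

### 2. Uniform Inputs

For ideal SPAM and uniform $\pi$,

$$v(P_m)=d\sum_{\ell,\ell'}M_{k\ell}^2M_{k\ell'}^2P_m(\ell'|\ell)-t_k^2\nu_k. \tag{A2}$$

A doubly stochastic matrix has operator norm 1, so the first term is at most $\nu_k$. This proves the inequality in (6).

Under depolarizing noise, the outcome is noiseless with probability $t$ and uniform otherwise. The first term of (A2) is then $t\nu_k+1-t$. SSR1RB multiplies each outcome by $(2k+1)L_k(\beta)$ for Haar-random $g$, and this factor has mean square $2k+1$. Its corresponding term is $t(v_k^0+\nu_k)+(1-t)(2k+1)$. Subtracting $t^2\nu_k$ from each gives (11).

It remains to bound $\nu_k$. Here and below, let $c_s=4^{-s}\binom{2s}{s}$. This sequence decreases, and

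$$\frac1{2\sqrt s}\le c_s\le\frac1{\sqrt{\pi s}}\qquad(s\ge1).$$

Applying the product rule for spherical tensors [7, 23] to $(T_0^{(k)})^2$ gives

$$\nu_k=(2k+1)^2\sum_n\omega_nI_n,\qquad \omega_n=d(2n+1)\begin{Bmatrix}k&k&n\\ j&j&j\end{Bmatrix}^2,\qquad I_n=\begin{pmatrix}k&k&n\\0&0&0\end{pmatrix}^2.$$

Orthogonality of the 6-$j$ symbols in the third column gives $\sum_n\omega_n=1$. Orthogonality in the first column gives $\omega_n\le(2n+1)/(2k+1)$.

The 3-$j$ symbol vanishes unless $n=2s$ with $0\le s\le k$, in which case [23]

$$I_{2s}=\frac{c_s^2\,c_{k-s}}{(2k+2s+1)\,c_{k+s}}=O\Big(\frac1{\sqrt k\,(s+1)\sqrt{k-s+1}}\Big).$$

For $s\le\sqrt k$, each term $\omega_{2s}I_{2s}$ is $O(k^{-2})$. For $s>\sqrt k$, we have $(s+1)\sqrt{k-s+1}\ge k/2$, so $I_{2s}=O(k^{-3/2})$. Each range contributes $O(k^{-3/2})$ to the sum, and hence $\nu_k=O(\sqrt k)$.

## Appendix B: Sample Complexity: Upper Bound

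Set $U=RM^T$ and $V=MS$. The pencil (4) becomes $U\operatorname{diag}(t_n+i\gamma_n-z)V$, where $\|U^{-1}\|,\|V^{-1}\|\le\kappa$ and $\|U\|\le\sqrt\kappa$. The symbol $C_\kappa$ denotes a polynomial bound in $\kappa$ that may change from line to line.

### 1. The Label

**Lemma 1.** *The label (7) has $\gamma_k=0$ and*

$$\tau\equiv\sum_{n\ne k}\gamma_n^{-2}=O(d\log^3d).$$

*Proof.* We use two classical expansions [24]. The first is

$$L_n(\beta)=\sum_{s=0}^nc_sc_{n-s}e^{i(n-2s)\beta}. \tag{B1}$$

The second states that $\int_0^\pi L_n(\beta)\sin q\beta\,d\beta$ vanishes unless $q-n$ is positive and odd. In that case, it equals

$$2\,\frac{(q-n+1)(q-n+3)\cdots(q+n-1)}{(q-n)(q-n+2)\cdots(q+n)}\ \ge\ \frac2{\sqrt{q^2-n^2}}. \tag{B2}$$

The inequality holds because each factor in the numerator exceeds the geometric mean of its two neighbors in the denominator.

Let $\Delta=|n-k|$. By (B1), the point mass, constant, and cosine terms of (7) together contribute

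$$\sum_{s:\,|n-2s|>k}c_sc_{n-s}$$

to $\int L_n\,d\mu_0$. This vanishes for $n\le k$. For $n>k$, it has at least $\Delta$ terms, each at least $c_\Delta c_n\ge1/(4\sqrt{\Delta n})$.

The sine terms contribute nothing for $n\ge k$. For $n<k$, at least $\Delta/2$ values of $q$ contribute, and each gives at least $4/(\pi\sqrt{2k\Delta})$ by (B2). Thus

$$\int L_k\,d\mu_0=0,\qquad \int L_n\,d\mu_0\ge\frac14\sqrt{\frac{|n-k|}d}.$$

Since $|\sum_{q=1}^ke^{iq\beta}|\le\min(k,\pi/\beta)$, the total variation of $\mu_0$ is $O(\log d)$. Normalizing and summing the harmonic series proves the lemma. ∎

We will also use $|\gamma_n|\ge\tau^{-1/2}$ for $n\ne k$. Because $|\gamma_n|\le1$, we have $\tau\ge d-1$.

### 2. Moments of a Weighted Run

Take any linear combination of $\hat P_m$, $\hat P_0$, and $\hat\Gamma$ with coefficients of modulus at most 2, and let $\Xi$ be its deviation from its mean. For a matrix or column vector $X$ with rows $X_\ell$, define

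$$\theta(X)=\max_\ell\frac{\|X_\ell\|^2}{N\pi_\ell}.$$

**Lemma 2.** *Suppose that $N\pi_\ell\ge1$ for all $\ell$. For deterministic $u$, $Y$, and $X$, and any $p\ge1$,*

$$\mathbb E\|u^T(\Xi Y)^{p-1}\Xi X\|^2\le(144\kappa^2p^2)^p\,\theta(Y)^{p-1}\theta(X)\|u\|^2 .$$

*Proof.* The matrix $\Xi$ is a centered Poisson sum of independent copies of

$$\xi=\frac{Wc}{N\pi_\ell}\,\mathbf e_{\ell'}\mathbf e_\ell^T,\qquad |Wc|\le12.$$

The weight $W$ is independent of $(c,\ell,\ell')$. The pair $(\ell,\ell')$ has distribution $\pi_\ell\bar P(\ell'|\ell)$, where $\bar P$ is a mixture of the matrices (2) and so has row sums at most $\kappa^2$.

Each joint cumulant of order at least 2 of entries of $\Xi$ and $\bar\Xi$ equals $N$ times the corresponding moment of $\xi$ and $\bar\xi$. First cumulants vanish by centering. By (8), a cumulant therefore vanishes unless it involves both $\Xi$ and $\bar\Xi$.

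Define the multilinear map $F(\xi_1,\ldots,\xi_p)=u^T\xi_1Y\xi_2\cdots Y\xi_pX$. Expand $\mathbb E\|F(\Xi,\ldots,\Xi)\|^2$ by the moment-cumulant formula, as a sum over partitions of its $2p$ slots. In a surviving partition, every block contains both a conjugated and an unconjugated slot. Such a partition has $B\le p$ blocks, so there are at most $p^{2p}$ of them.

Each surviving partition contributes

$$N^B\,\mathbb E\big\langle F(\xi_{\varphi'(1)},\ldots,\xi_{\varphi'(p)}),\,F(\xi_{\varphi(1)},\ldots,\xi_{\varphi(p)})\big\rangle,$$

where $\xi_1,\ldots,\xi_B$ are independent and both $\varphi$ and $\varphi'$ map onto $\{1,\ldots,B\}$. By the Cauchy–Schwarz inequality, it suffices to bound

$$J_\varphi=N^B\,\mathbb E\|F(\xi_{\varphi(1)},\ldots,\xi_{\varphi(p)})\|^2.$$

In $J_\varphi$, each block $a$ supplies a factor $N\pi_{\ell_a}\bar P(\ell_a'|\ell_a)$, and each slot $i$ supplies $(N\pi_{\ell_{\varphi(i)}})^{-2}$. Since $\varphi$ is onto and $N\pi_\ell\ge1$, we have $\prod_aN\pi_{\ell_a}\le\prod_iN\pi_{\ell_{\varphi(i)}}$. Hence

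$$J_\varphi\le144^p\,\theta(X)\sum_{\{\ell_a,\ell_a'\}}|u_{\ell'_{\varphi(1)}}|^2\prod_{a=1}^B\bar P(\ell_a'|\ell_a)\prod_{i=1}^{p-1}\mathsf K(\ell_{\varphi(i)},\ell'_{\varphi(i+1)}).$$

Here $\mathsf K(\ell,\ell')=|Y_{\ell\ell'}|^2/(N\pi_\ell)$, which has row sums at most $\theta(Y)$.

Number the blocks in order of first appearance. Keep the $B-1$ factors of $\mathsf K$ that lead into a new block, and bound each of the other $p-B$ factors by $\theta(Y)$.

Now sum over the blocks in reverse order. When block $a$ is reached, $\ell_a$ occurs only in $\bar P$, so its sum is at most $\kappa^2$. The sum over $\ell_a'$ is then at most $\theta(Y)$ if $a>1$, and it is $\|u\|^2$ if $a=1$. Therefore

$$J_\varphi\le(144\kappa^2)^p\,\theta(Y)^{p-1}\theta(X)\|u\|^2,$$

which proves the lemma. ∎

Let $r$ be the least positive integer with

$$20^{r-1}\ge8000\,\kappa^3d\,\tau\,r. \tag{B3}$$

Then $r=O(\log\kappa+\log d)$. We will always choose $N$ so that $N\pi_\ell\geq1$ and

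$$144\kappa^2r^2\theta(Y)\le1/400. \tag{B4}$$

For $p\le r$, Lemma 2 then gives

$$\big(\mathbb E\|u^T(\Xi Y)^{p-1}\Xi X\|^2\big)^{1/2}\le12\kappa p\,20^{1-p}\sqrt{\theta(X)}\,\|u\|. \tag{B5}$$

If $X=Y$, the right side is at most $20^{-p}\|u\|$.

### 3. Learning the Inputs

For $\eta\in[\frac12\tau^{-1/2},1]$, define the scores

$$x_\ell(\eta)=\sum_n\frac{(V^{-1})_{\ell n}^2}{\gamma_n^2+\eta^2}.$$

They satisfy $\sum_\ell x_\ell(\eta)\le5\kappa^2\tau$. We call $\pi$ *$\eta$-good* if, for every $\ell$,

$$\pi_\ell\ge\max\Big\{\frac1{2d},\ \frac{x_\ell(\eta)}{810\kappa^5\tau}\Big\}.$$

Let $\eta_*$ be the power of $1/2$ that lies in $(\frac12\tau^{-1/2},\tau^{-1/2}]$.

**Lemma 3.** *An $\eta_*$-good distribution can be found with probability at least $0.95$, using $C_\kappa d\log^7d$ shots in expectation.*

*Proof.* The uniform distribution is 1-good, because $x_\ell(1)\le\kappa^2$ and $\tau\ge d/2$. We show how to pass from a $2\eta$-good distribution to an $\eta$-good one.

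Let

$$Y=(\Gamma+i\eta P_0)^{-1}=V^{-1}\operatorname{diag}\big((\gamma_n+i\eta)^{-1}\big)U^{-1}.$$

Its squared row norms lie in $[x_\ell(\eta)/\kappa,\ \kappa^2x_\ell(\eta)]$. Since $x_\ell(\eta)\le4x_\ell(2\eta)$, we have $\theta(Y)\le C_\kappa\tau/N$. A weighted run of size $N=C_\kappa r^2\tau$ thus satisfies (B4).

Let $u^T$ be row $\ell$ of $Y$. The same row of $(\hat\Gamma+i\eta\hat P_0)^{-1}=Y(\mathbb 1+\Xi Y)^{-1}$ is

$$\Big[u^T+\sum_{p=1}^{r-1}u^T(-\Xi Y)^p\Big]\big[\mathbb 1-(-\Xi Y)^r\big]^{-1}.$$

By (B5), the sum has root-mean-square norm at most $\|u\|/19$. In Frobenius norm, $\mathbb E\|(\Xi Y)^r\|_F^2\le d\,400^{-r}\le1/400$.

By Markov's inequality, with probability at least $0.97$, the sum has norm at most $\|u\|/2$ and $\|(\Xi Y)^r\|\le1/2$. On this event, the inverse exists and the empirical row norm lies in $[\|u\|/3,3\|u\|]$. If the empirical matrix is singular, we record zero.

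Let $\hat x_\ell$ be the median squared row norm over $O(\log d)$ independent runs. With enough runs, a union bound over all rows and all $O(\log d)$ values of $\eta$ shows that every median is correct within a factor of 9, except with total probability $0.05$. In that case,

$$\hat x_\ell\ge\frac{x_\ell(\eta)}{9\kappa},\qquad\sum_\ell\hat x_\ell\le45\kappa^4\tau .$$

The updated distribution

$$\pi_\ell=\frac1{2d}+\frac{\hat x_\ell}{2\sum_{a}\hat x_{a}}$$

is therefore $\eta$-good. The total expected cost is $C_\kappa r^2\tau\log^2d\le C_\kappa d\log^7d$. ∎

### 4. Locating the Root

**Lemma 4.** *Let $\pi$ be $\eta_*$-good, and take a weighted run of size $N\ge C_\kappa(\epsilon^{-2}+r^2\tau)$. With probability at least $0.85$, the empirical root nearest to $[-1,1]$ lies within $\epsilon$ of $t_k$.*

*Proof.* Put $h=\frac16\tau^{-1/2}$. For $s=1,2,3$, let $\Omega_s$ be the set of complex numbers within distance $sh$ of $[-1,1]$. On $\Omega_3$, we have $|z|\le2$ and $|t_n+i\gamma_n-z|\ge|\gamma_n|/2$ for $n\ne k$.

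Let $\Xi=\Xi(z)$ be the error in the empirical pencil. Define

$$v_R=V^{-1}\mathbf e_k,\qquad v_L^T=\mathbf e_k^TU^{-1},\qquad Y(z)=V^{-1}\Big[\sum_{n\ne k}\frac{\mathbf e_n\mathbf e_n^T}{t_n+i\gamma_n-z}\Big]U^{-1}.$$

Both vectors have norm at most $\kappa$. Since $\eta_*^2\le1/\tau\le\gamma_n^2$ for $n\ne k$, we have $\|Y_\ell\|^2\le8\kappa^2x_\ell(\eta_*)$ and $(v_R)_\ell^2\le x_\ell(\eta_*)/\tau$. Throughout $\Omega_3$, therefore,

$$\theta(Y)\le\frac{C_\kappa\tau}N,\qquad\theta(v_R)\le\frac{C_\kappa}N,\qquad\theta(\mathbb 1)\le\frac{2d}N\le1,\qquad\|Y\|_F\le2\kappa^2\sqrt\tau. \tag{B6}$$

In particular, (B4) holds.

*Step 1: Reduction to a scalar equation.* Apply (B5) with $X=\mathbb 1$, taking $u^T$ to be each row of $Y$ in turn. For every $z\in\Omega_3$, this gives

$$\mathbb E\|(Y\Xi)^r\|_F\le24\kappa^3r\,20^{1-r}\sqrt\tau.$$

The matrix $(Y\Xi)^r$ is analytic in $z$. The contour $\partial\Omega_3$ has length at most 8 and lies at distance $h$ from $\Omega_2$. Cauchy's formula yields

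$$\mathbb E\sup_{\Omega_2}\|(Y\Xi)^r\|\le200\,\kappa^3\tau\,r\,20^{1-r}.$$

Let $\mathcal A$ be the event that this supremum is at most $1/(2d)$. By (B3) and Markov's inequality, $\Pr(\mathcal A)\ge0.95$.

On $\mathcal A$, the matrix $\mathbb 1+Y\Xi$ is invertible throughout $\Omega_2$. Multiply the empirical pencil by $U^{-1}$ on the left and $V^{-1}$ on the right, and take the Schur complement onto index $k$. The empirical determinant then factors as

$$\det(UV)\,\det(\mathbb 1+Y\Xi)\,\big[t_k-z+\Sigma(z)\big]\prod_{n\ne k}(t_n+i\gamma_n-z),$$

where $\Sigma(z)=v_L^T\Xi(\mathbb 1+Y\Xi)^{-1}v_R$ is analytic on $\Omega_2$. The roots in $\Omega_2$ are exactly the solutions of $z-t_k=\Sigma(z)$.

*Step 2: A pointwise bound.* Let $y^T=\sum_{p=1}^rv_L^T(-\Xi Y)^{p-1}\Xi$. Then $\Sigma=y^T[\mathbb 1-(-Y\Xi)^r]^{-1}v_R$, so on $\mathcal A$,

$$|\Sigma|\le|y^Tv_R|+\kappa\|y\|/d.$$

Equations (B5) and (B6) give $\mathbb E|y^Tv_R|^2\le C_\kappa/N$ and $\mathbb E\|y\|^2\le C_\kappa d/N$. Hence

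$$\mathbb E\big[|\Sigma(z)|^2\,1_{\mathcal A}\big]\le C_\kappa/N\qquad(z\in\Omega_2). \tag{B7}$$

*Step 3: A uniform bound.* On $\mathcal A$, for $z\in\Omega_1$, define

$$\psi(z)\equiv\frac{\Sigma(z)-\Sigma(t_k)}{z-t_k}=\frac1{2\pi i}\oint_{\partial\Omega_2}\frac{\Sigma(\zeta)\,d\zeta}{(\zeta-z)(\zeta-t_k)}.$$

For every such $z$, we have $\oint|\zeta-z|^{-2}|d\zeta|\le6\pi/h$. Indeed, the two straight sides contribute at most $\pi/h$ each, and the two caps together contribute at most $4\pi/h$. The Cauchy–Schwarz inequality and (B7) give

$$\mathbb E\Big[1_{\mathcal A}\sup_{\Omega_1}|\psi|^2\Big]\le\frac{6\pi/h}{4\pi^2}\oint\frac{\mathbb E[|\Sigma(\zeta)|^21_{\mathcal A}]}{|\zeta-t_k|^2}\,|d\zeta|\le\frac{C_\kappa\tau}N.$$

Apply Markov's inequality to this bound and to (B7). For a sufficiently large constant in $N$, with probability at least $0.85$, the event $\mathcal A$ occurs and

$$\sup_{\Omega_1}|\psi|\le\tfrac12,\qquad|\Sigma(t_k)|<\tfrac12\min(\epsilon,h).$$

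It follows that $|\Sigma(z)|<h$ on the circle $|z-t_k|=h$. By Rouché's theorem, $\Omega_1$ contains a root, and so it contains the root nearest to $[-1,1]$.

Every root in $\Omega_1$ satisfies $(z-t_k)(1-\psi(z))=\Sigma(t_k)$. Therefore $|z-t_k|\le2|\Sigma(t_k)|<\epsilon$. ∎

### 5. Proof of Theorem 2

Run the procedure of Lemma 3, and then that of Lemma 4 on fresh data. Abort with output zero if the shot count would exceed 20 times its expectation. The result is within $\epsilon$ of $t_k$ with probability at least $1-0.05-0.15-0.05=3/4$. The median of $O(\log(1/\delta))$ independent repetitions satisfies the theorem. ∎

## Appendix C: Sample Complexity: Lower Bounds

### 1. Arbitrary Protocols

Consider depolarizing noise with $f_k=e^{-y/m}$, so that $t_k=e^{-y}$. We compare $t_k=1/2$ with $t_k=1/2+3\epsilon\le3/4$. Both instances are 2-regular, and their values of $\log y$ differ by at most $14\epsilon$.

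A circuit with $m'$ gates produces its ideal output with probability $u=e^{-x}$, where $x=m'y/m$. Otherwise it produces the maximally mixed state. Any shot can thus be simulated from a coin of bias $u$. Since $e^x-1\ge x^2$ for $x\ge0$,

$$\left|\frac{d\arcsin\sqrt u}{d\log y}\right|=\frac x{2\sqrt{e^x-1}}\le\frac12 .$$

The two outcome distributions of any shot therefore have Bhattacharyya overlap at least $\cos7\epsilon\ge e^{-49\epsilon^2}$. Conditioning on earlier outcomes and using induction, the two distributions of an adaptive $N$-shot transcript have overlap at least $e^{-49N\epsilon^2}$.

An $\epsilon$-accurate estimate distinguishes the instances with error probability at most $\delta$. This forces the overlap to be at most $2\sqrt\delta$, which proves Theorem 3(a). ∎

### 2. Linear Protocols

Let $\tilde w(\ell,g)=\sum_{\ell'}M_{k\ell'}w(\ell,\ell',g)$, and let $\mathbb E$ denote the average over $(\ell,g)$.

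With perfect SPAM and rotationally covariant noise, the mean of the filter is $\sum_nf_n^{m+1}a_n$, where the $a_n$ do not depend on the noise. Rotational diffusion has the distinct eigenvalues $f_n=e^{-n(n+1)}$. Robustness therefore forces every $a_n$ to vanish except

$$a_k=\mathbb E[M_{k\ell}\,\tilde w\,L_k(\beta)].$$

Next fix $1\le n<k$ and consider the faulty operations

$$\rho_\ell=E_\ell=\frac{\mathbb 1}d+\varsigma M_{k\ell}T_0^{(n)}.$$

For small $\varsigma>0$, these are valid states and form a POVM, because $\operatorname{tr}T_0^{(n)}=0$ and $\sum_\ell M_{k\ell}=0$. Under rotational diffusion, the mean of the filter is a constant plus $\varsigma^2f_n^{m+1}\mathbb E[M_{k\ell}\tilde wL_n]$. Robustness requires

$$\mathbb E[M_{k\ell}\,\tilde w\,L_n(\beta)]=0\qquad(1\le n<k). \tag{C1}$$

Let $b$ be the Haar average of $\cos k\beta$. It is zero for odd $k$ and $1/(1-k^2)$ for even $k$, so $|b|\le1/3$.

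By (B1), $L_k-2c_k(\cos k\beta-b)$ is a polynomial in $\cos\beta$ of degree less than $k$ with zero Haar average. It is therefore a combination of $L_1,\ldots,L_{k-1}$. Using (C1),

$$a_k^2=4c_k^2\big(\mathbb E[M_{k\ell}\,\tilde w\,(\cos k\beta-b)]\big)^2\le\frac3k\,\max_\ell M_{k\ell}^2\ \mathbb E[\tilde w^2]. \tag{C2}$$

Now take depolarizing noise and perfect SPAM. Every outcome has probability at least $(1-t_k)/d$. If $\bar w$ is the mean of the filter conditioned on $(\ell,g)$, then

$$\operatorname{Var}(w\,|\,\ell,g)\ge\frac{1-t_k}d\sum_{\ell'}(w-\bar w)^2\ge\frac{1-t_k}d\,\tilde w^2.$$

The last step uses the Cauchy–Schwarz inequality and $\sum_{\ell'}M_{k\ell'}=0$. The amplitude is $A_k=f_ka_k$, so averaging over $(\ell,g)$ and applying (C2) proves (10). Since only the conditional variance was used, the bound also covers deterministic allocations of shots.

For $k=2j$, we have

$$M_{k\ell}^2=\binom{k}{j+\ell}^2\Big/\binom{2k}k\le\frac4{\pi\sqrt k},\qquad \frac kd\ge\frac12.$$

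Thus (10) is at least $(1-t_k)\pi\sqrt k/24\ge(1-t_k)\sqrt{2j}/8$. This proves Theorem 3(b). ∎
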